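# Complete observables for closed universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of diffeomorphism invariant quantities is complete if it distinguishes any two non-isometric spacetimes. No Borel measurable family is complete on the class of all vacuum solutions, and it has been argued that general relativity admits no differentiable Dirac observables. We prove that complete observables do exist for closed universes satisfying the hypotheses of the Hawking–Penrose theorem, namely the strong energy condition and the generic condition.

For the vacuum equations with cosmological constant $\Lambda\le0$, we show that the generic condition holds on an open dense subset of the regular part of the constraint set. On an open dense subset we then construct a countable complete family of smooth Dirac observables. No slice of constant mean curvature is assumed. The results extend to $\Lambda>0$ for universes which at some time expand everywhere faster than de Sitter space. The main tool is a uniform no-return theorem.

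## 1. Introduction

> *You could not step twice into the same river.*
> Heraclitus, as reported in Plato's *Cratylus*

The principle of general covariance tells us which statements about spacetime are physical: those that survive an arbitrary relabelling of its points. It does not tell us how many such statements there are. In the Batalin–Vilkovisky treatment of gravity by Rejzner [1] and by Fredenhagen and Rejzner [2], invariant quantities are described by a cohomology, which is then taken as the input for quantization. This starting point is adequate only if there are enough invariants to tell different solutions apart. Whether there are is Bergmann's *problem of observables* [3].

The difficulty is global. Near a solution without symmetries, a gauge condition removes the small diffeomorphisms. But time evolution is also a gauge transformation. A solution might come back arbitrarily close to its initial state, at later and later times or under larger and larger boosts. Its gauge orbit would then wind through phase space like an irrational line on a torus, and measurable invariants could not separate such orbits.

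We show that the attractive character of gravity rules this out in a closed universe. There are three results.

- An explicit countable family of semicontinuous observables is complete for closed universes satisfying the strong energy condition and the generic condition. No field equation is needed.
- Among closed vacuum solutions without Killing fields, the generic condition is open and dense.
- On an open dense set of these solutions there is a complete family of *smooth* Dirac observables.

Section 2 reviews earlier work. Sections 3 and 4 fix the setting and state the theorems. Section 5 contains the no-return theorem, from which completeness is deduced in Section 6. The vacuum equations are treated in Sections 7 and 8. Section 9 discusses the energy condition and the positive cosmological constant.

## 2. Historical remarks

Bergmann and Komar proposed to label points by curvature scalars [4]. This idea underlies the relational observables of Brunetti, Fredenhagen and Rejzner [5] and the generalized local observables of Khavkine [6], which are defined on suitable open sets of metrics. Torre showed that a closed vacuum universe has no nontrivial observable given by a spatial integral of a local function of the Cauchy data [7].

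If a slice of constant mean curvature exists, it supplies a preferred time. The slice theorem of Isenberg and Marsden [8] and the reduction of Fischer and Moncrief [9] rest on this assumption. However, there are closed vacuum universes without such a slice [10].

More recent work has been negative. Dittrich, Höhn, Koslowski and Nelson argued from non-integrability that differentiable Dirac observables are unlikely to exist in full general relativity [11]. Panagiotopoulos, Sparling and Christodoulou proved that no complete Borel observable exists on sufficiently rich classes of spacetimes, including the class of all vacuum solutions [12]. The link between recurrent orbits and failure of classification goes back to Glimm and Effros; see [13].

The closest ancestor of our main tool is Tipler's no-return theorem [14]. It asserts, under the same two curvature hypotheses, that a closed universe does not come back arbitrarily close to an earlier state. Periodic spacetimes were studied further in [15, 16]. The idea of setting long maximizing geodesics against focusing is taken from there. We need a stronger statement, which we prove from the beginning. It is uniform over all ambient universes, it covers Cauchy surfaces that cross each other, and it uses no geodesic completeness.

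For arbitrary metrics, the density of the generic condition was studied by Lerner [17]. Perturbations within the set of vacuum solutions were used by Beig, Chruściel and Schoen to remove Killing fields [18], and Section 7 is in their spirit.

## 3. Geometrical preliminaries

### 3.1 Closed universes

Spacetimes are smooth, connected and time-oriented, of dimension $n+1\ge4$ and signature $(-+\dots+)$. Isometries preserve the time orientation. The sign of the curvature is such that the trace of $R(\cdot,v,v,\cdot)$ is $\mathrm{Ric}(v,v)$.

**Definition 3.1.** A ***closed universe*** is a globally hyperbolic spacetime with compact Cauchy surfaces such that $\mathrm{Ric}(v,v)\ge0$ for all timelike $v$. It is ***generic*** if every inextendible causal geodesic $\sigma$ contains a point at which $R(w,\dot\sigma,\dot\sigma,w)\neq0$ for some $w\perp\dot\sigma$.

This is the generic condition of Hawking and Penrose [19]. By [20], we may write $M=\mathbb R\times\Sigma$, where $\partial_t$ is future timelike and the slices $\Sigma_t$ are spacelike Cauchy surfaces. Any given smooth spacelike Cauchy surface can be taken as $\Sigma_0$. We call $K_T=[-T,T]\times\Sigma$ a ***slab***.

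**Lemma 3.2.** *A compact connected embedded spacelike hypersurface $S$ in a closed universe is a graph over $\Sigma$ and a Cauchy surface.*

*Proof.* The projection $S\to\Sigma$ is a local diffeomorphism of a compact manifold, hence a covering. Since $S$ is embedded, its sheets are strictly ordered by $t$. The lowest sheet is open and closed, so $S$ is a graph. A future timelike curve can cross this graph only upwards. Along an inextendible one, $t$ takes all real values, so it crosses exactly once. ∎

Fix a closed universe $(M_0,g_0)$, a splitting of it, and an auxiliary Riemannian metric. The latter defines $|\cdot|$ and the $C^k$ norms.

**Definition 3.3.** A ***$\delta$-copy*** of $K_T\subset M_0$ in $(M,g)$ is an embedding $\phi:K_T\to M$ such that $d\phi(\partial_t)$ is future timelike and $\|\phi^*g-g_0\|_{C^2(K_T)}\le\delta$.

For small $\delta$, Lemma 3.2 shows that the image of a copy in a closed universe is the region between two Cauchy surfaces.

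### 3.2 Dynamics

Fix a closed connected $n$-manifold $\Sigma$ and consider the equation $\mathrm{Ric}=\lambda g$, where $\lambda=2\Lambda/(n-1)$. Until Section 9 we take $\lambda\le0$, so the energy condition holds.

Let $\mathcal C$ be the set of smooth Cauchy data $u=(h,k)$ on $\Sigma$ satisfying the constraints $\Phi(u)=0$, with the $C^\infty$ topology. A function on an open subset of $\mathcal C$ is *smooth* if it is locally the restriction of a smooth function on the Fréchet space of all pairs $(h,k)$. Smoothness is meant in the sense of the locally convex calculus used in [1]. We write $\mathsf d(\iota,g)$ for the data induced by a metric $g$ on a spacelike embedding $\iota$.

We use three standard results.

**(V1) Maximal developments** [21]. Each $u\in\mathcal C$ has a maximal globally hyperbolic development $(M_u,g)$, unique up to isometry. If $\iota:\Sigma\to M_u$ is a spacelike embedding, then $(M_u,\iota)$ is the maximal development of $\mathsf d(\iota,g)$. We write $u\sim u'$ if $M_u$ and $M_{u'}$ are isometric, and call the equivalence classes *gauge orbits*.

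**(V2) Cauchy stability** [22, 23]. Let $u_1\in\mathcal C$, and let $K$ be a slab of $M_{u_1}$ containing $\Sigma$ in its interior. For pairs $u$ near $u_1$, the reduced Einstein equations in wave gauge define metrics $g_u$ on $K$ that depend smoothly on $u$, and $g_{u_1}$ is the given metric. If $u\in\mathcal C$, then $(K,g_u)$ induces $u$ on $\Sigma$ and embeds isometrically in $M_u$, fixing $\Sigma$.

**(V3) Regular points** [23, 24]. The following are equivalent:

- $M_u$ has no nonzero Killing field.
- $D\Phi_u$ is surjective.
- No nonzero infinitesimal displacement of $\Sigma$ in $M_u$ leaves the induced data unchanged.

These *regular* data form an open subset $\mathcal C_*\subset\mathcal C$. At a regular point, every finite-dimensional subspace of $\ker D\Phi_u$ is tangent to a smooth finite-dimensional family in $\mathcal C$.

If $u_1\sim u_2$, then (V1) and (V2) give a continuous map from a neighbourhood of $u_1$ into $\mathcal C$ which preserves gauge orbits and sends $u_1$ to $u_2$. Consequently, the interior and the closure of a gauge invariant set are gauge invariant.

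## 4. Observables and diffeomorphism invariance

An ***observable*** is a real function of the spacetime which takes equal values on isometric spacetimes. Our first family measures how accurately a prescribed geometry occurs somewhere in the universe.

There are countably many closed connected $n$-manifolds $S$ up to diffeomorphism. On each $[-1,1]\times S$, fix $C^k$ norms and a countable $C^\infty$-dense set of Lorentzian metrics $q$ for which $\partial_t$ is timelike. A ***template*** is a triple $\vartheta=(S,q,k)$ with $k\in\mathbb N$. Put

$$
D_\vartheta(M,g)=\min\Big\{1,\ \inf_\phi\|\phi^*g-q\|_{C^k}\Big\},
$$

where $\phi$ runs through the embeddings $[-1,1]\times S\to M$ with $d\phi(\partial_t)$ future timelike.

Each $D_\vartheta$ is an observable. For fixed $\phi$, the norm is continuous in $g$ and the condition on $d\phi(\partial_t)$ is open. Hence $D_\vartheta$ is upper semicontinuous in the compact-open $C^\infty$ topology. By (V2), it is also upper semicontinuous as a function on $\mathcal C$.

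**Theorem 4.1 (Completeness).** *Let $M_0$ be a generic closed universe and $M$ any closed universe. If $D_\vartheta(M)=D_\vartheta(M_0)$ for all templates $\vartheta$, then $M$ and $M_0$ are isometric.*

Since $[0,1]^{\mathbb N}$ is Borel isomorphic to $\mathbb R$, these countably many numbers can be coded into a single complete Borel observable, in the sense of [12].

**Theorem 4.2 (Vacuum solutions).** *Let $\lambda\le0$, and let $\mathcal G$ be the set of $u\in\mathcal C_*$ for which $M_u$ is generic.*

1. *$\mathcal G$ is open and dense in $\mathcal C_*$.*
2. *Through each $u_0\in\mathcal G$ there is a local gauge slice. It meets the orbit of every datum near $u_0$, and the number of its intersections with an arbitrary gauge orbit is bounded by a constant.*
3. *There are a gauge invariant open dense set $\mathcal O\subset\mathcal C_*$ and smooth functions $F_1,F_2,\dots:\mathcal O\to\mathbb R$ such that, for $u,u'\in\mathcal O$,*

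$$
u\sim u'\iff F_j(u)=F_j(u')\ \text{ for all } j .
$$

The $F_j$ are constant along the transformations generated by all the constraints, including the Hamiltonian constraint. They are therefore Dirac observables.

## 5. The no-return theorem

Throughout this section, $(M_0,g_0)$ is a generic closed universe. Constants denoted by $c,C$ depend only on $M_0$ and the choices made in Section 3.1.

### 5.1 Uniform focusing

**Lemma 5.1.** *For every $T_0\ge0$ there are $T>T_0$ and $c,\delta>0$ with the following property. Let $\|g'-g_0\|_{C^2(K_T)}\le\delta$. Let $\sigma$ be a future causal geodesic of $g'$, maximally extended in $K_T$, with $\sigma(0)\in K_{T_0}$ and $|\dot\sigma(0)|=1$. Then:*

*(a) $\sigma$ runs from $\Sigma_{-T}$ to $\Sigma_T$. Its parameter interval contains $[-c,c]$ and lies in $[-1/c,1/c]$, and $c\le|\dot\sigma|\le1/c$.*

*(b) There are a parallel field $w\perp\dot\sigma$ with $0<g'(w,w)\le1$ and a parameter interval of length $c$ on which $|R'(w,\dot\sigma,\dot\sigma,w)|\ge c$.*

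*Proof.* Take first $g'=g_0$ and one initial vector. The generic condition gives a vector $w$, which we transport parallelly, and an interval as in (b). The vector is spacelike, since it is orthogonal to $\dot\sigma$ and not proportional to it.

Property (b) persists for nearby initial vectors and $C^2$-close metrics, after moving $w$ slightly into the new orthogonal complement. The set of initial vectors is compact. A finite covering therefore gives common values of $T$, $c$ and $\delta$.

On $K_T$, future causal vectors satisfy $dt(v)\ge c|v|$. The geodesic equation gives

$$
\Big|\frac{d}{d\tau}\log|\dot\sigma|\Big|\le C|\dot\sigma|\le C'\,\frac{dt}{d\tau}.
$$

Hence the speed stays within fixed bounds, and (a) follows. ∎

Let $\sigma$ be a unit speed timelike geodesic with a parallel orthonormal normal frame $E_1,\dots,E_n$. For normal fields $V=(V_1,\dots,V_n)$ put

$$
Q(V)=\sum_i\int\big(g(V_i',V_i')-R(V_i,\dot\sigma,\dot\sigma,V_i)\big)\,d\tau .
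$$

If $\sigma$ maximizes length and the $V_i$ are piecewise smooth and vanish at its ends, then $Q(V)\ge0$ by the second variation formula [25]. For $V_i=fE_i$ we have

$$
Q(V)=\int\big(nf'^2-f^2\,\mathrm{Ric}(\dot\sigma,\dot\sigma)\big)\,d\tau. \tag{1}
$$

A constant rotation of the family $V$ does not change $Q$.

Let $T_1$ be the value of $T$ in Lemma 5.1 for $T_0=0$. The next lemma does not assume the energy condition for $g'$. Its point is that focusing outweighs a small violation of that condition, however close the geodesic is to the light cone.

**Lemma 5.2.** *There are $\delta,c_1>0$ such that the following holds if $\|g'-g_0\|_{C^2(K_{T_1})}\le\delta$. Every unit speed timelike geodesic crossing $K_{T_1}$ carries fields $V_i$, equal to $E_i$ at both ends of the crossing, with $Q(V)\le-c_1$.*

*Proof.* Let $\gamma=|\dot\sigma|$ at $t=0$. Since $\sigma$ has unit speed, $\gamma\ge c$. By Lemma 5.1(a), the crossing lasts a proper time at most $C/\gamma$, and $|\dot\sigma|\le C\gamma$ throughout.

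A $g'$-causal vector of auxiliary norm one lies within $C\delta$ of a $g_0$-causal vector. The energy condition for $g_0$ therefore gives $\mathrm{Ric}'(\dot\sigma,\dot\sigma)\ge-C\delta\gamma^2$, and so

$$
-\int\mathrm{Ric}'(\dot\sigma,\dot\sigma)\,d\tau\le C\delta\gamma. \tag{2}
$$

By Lemma 5.1(b), after rotating the frame there are a sign $s$ and an interval of length $c/\gamma$ on which

$$
s\,R'(E_1,\dot\sigma,\dot\sigma,E_1)\ge c\gamma^2 .
$$

Let $\chi$ be the tent function of height one on this interval, and let $0<\eta<1$. Put $V_1=(1+s\eta\chi)E_1$ and $V_i=E_i$ for $i>1$. Then

$$
Q(V)\le C\delta\gamma+\eta^2\!\int\chi'^2-\eta\!\int\chi\,|R'(E_1,\dot\sigma,\dot\sigma,E_1)|
\le(C\delta+C\eta^2-c'\eta)\,\gamma. \tag{3}
$$

Choose first $\eta$ and then $\delta$ small. ∎

### 5.2 Comparison of two copies

Let $T_2$ be the value of $T$ in Lemma 5.1 for $T_0=T_1$.

**Theorem 5.3 (No return).** *There are $\delta,C>0$ such that, for every closed universe $(M,g)$ and any two $\delta$-copies $\phi_1,\phi_2$ of $K_{T_2}$ in $M$:*

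1. *$\phi_1(K_{T_1})$ and $\phi_2(K_{T_1})$ intersect.*
2. *If $\phi_1(x)=\phi_2(y)$ with $x,y\in K_{T_1}$, then $A=(d\phi_2|_y)^{-1}d\phi_1|_x$ satisfies $\|A^{\pm1}\|\le C$.*

*Proof of 1.* Write $K=K_{T_1}$ and suppose that the images are disjoint. Each is the region between two graphs over a connected Cauchy surface, so one lies entirely below the other. Say $\phi_1(K)$ is the lower one. The geometry between the two copies is not controlled at all. We deal with this by repeating it periodically.

*Step 1: a periodic spacetime.* Let $Y\subset M$ be the compact region between $\phi_1(\Sigma_{-T_1})$ and $\phi_2(\Sigma_{T_1})$. Take copies $Y_j$ of $Y$, for $j\in\mathbb Z$. For every $x\in K$, identify $\phi_2(x)\in Y_j$ with $\phi_1(x)\in Y_{j+1}$. On each overlap use the metric

$$
g'=(1-\theta(t))\,\phi_2^*g+\theta(t)\,\phi_1^*g ,
$$

where $\theta$ is a fixed smooth function rising from $0$ near $-T_1$ to $1$ near $T_1$. Elsewhere use $g$.

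This defines a smooth spacetime $X$ with an isometric action of $\mathbb Z$. It consists alternately of overlaps and gaps. The energy condition holds in the gaps. On the overlaps, $\|g'-g_0\|_{C^2}\le C\delta$, so Lemma 5.2 applies if $\delta$ is small.

Each overlap and each gap is compact, carries a function with timelike gradient, and has spacelike boundaries. An inextendible causal curve therefore passes through all of them, once and in order. Thus $X$ is globally hyperbolic.

Let $P_j$ be the $j$-th period, consisting of one overlap and the following gap, and let $S_j$ be its lower boundary. Fix a periodic Riemannian metric on $X$. From now on, constants $C_X$, $\varepsilon$ and $D$ may depend on $X$.

The argument for Lemma 5.1(a) shows that a causal geodesic whose Riemannian speed equals $\gamma$ somewhere in $P_j$ spends parameter time at most $C_X/\gamma$ there. For unit speed timelike geodesics this has two consequences. The length in any period is at most some $D$. Moreover, a lower bound on this length gives an upper bound on the Riemannian speed in that period.

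*Step 2: a long maximizing geodesic.* The integral curves of a periodic unit timelike field have length at least some $\varepsilon>0$ in each period. Hence, for every $N$, there is a maximizing timelike geodesic $\sigma$ from a point of $S_0$ to a point of $S_N$ of length at least $N\varepsilon$.

Call a period *long* if $\sigma$ has length at least $\varepsilon/2$ in it. The other periods contribute at most $N\varepsilon/2$ in total, so at least $N\varepsilon/(2D)$ periods are long. Let $P_{j_-}$ and $P_{j_+}$ be the first and the last of these. Then $j_+-j_-\to\infty$ as $N\to\infty$. In these two periods, the Riemannian speed of $\sigma$ is bounded independently of $N$.

*Step 3: the second variation.* Define fields $V_i$ along $\sigma$ as follows.

- Before $P_{j_-}$ and after $P_{j_+}$, put $V_i=0$.
- In $P_{j_-}$ and $P_{j_+}$, interpolate linearly between $0$ and $E_i$.
- In the gaps of the intermediate periods, put $V_i=E_i$.
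- In the overlaps of the intermediate periods, use the fields of Lemma 5.2.

By (1), the two end periods contribute at most $C_X$, and the intermediate gaps contribute nonpositive amounts. Since $\sigma$ is maximizing,

$$
0\le Q(V)\le C_X-c_1\,(j_+-j_--1).
$$

This is false for large $N$.

*Proof of 2.* Let $v\in T_xM_0$ be future null for $\phi_1^*g$, with $|v|=1$, and put $\kappa=|Av|$. Let $\sigma$ be the geodesic of $M$ with initial vector $d\phi_1(v)$.

Apply Lemma 5.1 in the first copy. At some parameter $|\tau|\le1/c$ there is $w\perp\dot\sigma$ with

$$
g(w,w)\le1,\qquad |R(w,\dot\sigma,\dot\sigma,w)|\ge c .
$$

Suppose $\kappa\le c^2$. By Lemma 5.1(a) applied in the second copy, $\sigma(\tau)$ lies in $\phi_2(K_{T_2})$, and the auxiliary speed there is at most $\kappa/c$.

Add to $w$ a multiple of $\dot\sigma$ so that it becomes tangent to a slice of the second copy. Since $\dot\sigma$ is null and orthogonal to $w$, neither displayed quantity changes. The auxiliary norm of $w$ in the second copy is now at most $C$. The curvature there is bounded, so $c\le C\kappa^2$.

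In either case $\kappa$ is bounded below. Thus $|Av|\ge c'|v|$ for all null $v$. Exchanging the two copies gives $|Av|\le|v|/c'$ for all null $v$. Every vector is a combination of null vectors with uniformly bounded coefficients, so $\|A\|\le C$. The same argument bounds $A^{-1}$. ∎

## 6. Completeness

**Proposition 6.1.** *Let $M_0$ be a generic closed universe and $M$ a closed universe. Let $\phi_j$ be copies in $M$ of slabs exhausting $M_0$, with $\phi_j^*g\to g_0$ smoothly on compact sets. Then a subsequence converges smoothly on compact sets to an isometric embedding $M_0\to M$.*

*Proof.* Fix one large $j_0$ and apply Theorem 5.3 to $\phi_{j_0}$ and $\phi_j$. After passing to a subsequence, there are linear frames $e_j\to e$ of $M_0$ such that $d\phi_j(e_j)$ converges to a frame of $M$.

To propagate the convergence we use the linear frame bundle. Its solder form and Levi-Civita connection form are a coframe. Declaring this coframe orthonormal gives a Riemannian metric which is natural under isometries. Let $b_j$ be this metric for $\phi_j^*g$. The $b_j$ converge on compact sets to the metric defined by $g_0$, and $d\phi_j$ is an isometric embedding for $b_j$.

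Let $\mathcal Q$ be a compact connected set of frames containing $e$. There is $r>0$ such that, for large $j$, the closed $b_j$-balls of radius $4r$ with centres near $\mathcal Q$ are compact and lie over the interior of the domain of $\phi_j$. Each such ball is mapped onto the closed ball of the same radius in the frame bundle of $M$. That ball is therefore compact as well.

Suppose $d\phi_j(q_j)$ converges for some $q_j\to q\in\mathcal Q$. Then, for large $j$, the images of the $r$-ball about $q$ all lie in one of these compact balls. By the Arzelà–Ascoli theorem, a subsequence converges uniformly on the $r$-ball. Finitely many such steps cover $\mathcal Q$. A diagonal argument gives locally uniform convergence of $\phi_j$ and $d\phi_j$ on $M_0$.

An isometry is determined locally by its differential at one point:

$$
\phi_j\circ\exp^{\phi_j^*g}_x=\exp^g_{\phi_j(x)}\circ\, d\phi_j|_x. \tag{4}
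$$

Hence the convergence is smooth, and the limit $\phi$ is a local isometry.

If $\phi(x)=\phi(y)$ with $x\ne y$, then for large $j$ the images under $\phi_j$ of disjoint neighbourhoods of $x$ and $y$ would both contain $\phi(x)$. This contradicts the injectivity of $\phi_j$. So $\phi$ is an embedding. ∎

**Corollary 6.2.** *Every isometric embedding $f$ of a generic closed universe into itself is surjective.*

*Proof.* By Proposition 6.1, some subsequence $f^{j_1},f^{j_2},\dots$ of the iterates converges to an embedding $\phi$. Let $p\in M_0$. For large $i$, the image of $f^{j_{i+1}}$ contains a fixed neighbourhood of $\phi(p)$, and this neighbourhood contains $f^{j_i}(p)$. Thus $f^{j_i}(p)=f^{j_{i+1}}(q)$ for some $q$. By injectivity, $p=f^{j_{i+1}-j_i}(q)$, which lies in the image of $f$. ∎

*Proof of Theorem 4.1.* Identify a slab of $M_0$ with $[-1,1]\times S$. Given $k$ and a small $\epsilon$, choose a template $\vartheta=(S,q,k)$ with $\|q-g_0\|_{C^k}<\epsilon$. Then $D_\vartheta(M)=D_\vartheta(M_0)<\epsilon$, so there is an embedding $\phi$ of the slab with $\|\phi^*g-g_0\|_{C^k}<2\epsilon$.

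The slab, $k$ and $\epsilon$ are arbitrary. Proposition 6.1 therefore gives an isometric embedding $\alpha:M_0\to M$.

By Lemma 3.2, $\alpha(\Sigma_0)$ is a Cauchy surface of $M$. Every inextendible causal geodesic of $M$ thus contains the image of an inextendible causal geodesic of $M_0$. Hence $M$ is generic too, and the same argument gives an isometric embedding $\beta:M\to M_0$.

By Corollary 6.2, $\alpha\circ\beta$ is surjective. So $\alpha$ is an isometry onto $M$. ∎

## 7. The generic condition for vacuum solutions

We prove Theorem 4.2(1). Openness follows from Lemma 5.1(b) and (V2), since every inextendible causal geodesic meets $\Sigma$. It remains to prove density. The perturbations must solve the constraints, and we obtain enough of them from gravitational waves of high frequency.

Fix $u_0=(h_0,k_0)\in\mathcal C_*$. Let $Z$ be the compact manifold with boundary consisting of all $z=(x,\beta,e,w)$, where $x\in\Sigma$, $\beta\in[0,1]$, and $e,w\in T_x\Sigma$ are $h_0$-orthonormal. Its dimension is $r=3n-2$.

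For $u=(h,k)\in\mathcal C$, orthonormalize $e,w$ with respect to $h$. Let $\nu$ be the future unit normal, put $v=\nu+\beta e$, and define

$$
G_j(u,z)=(\nabla^jR)(v,\dots,v;\,w,v,v,w),\qquad j=0,\dots,r.
$$

This is the $j$-th derivative of $R(w,\dot\sigma,\dot\sigma,w)$ along the geodesic with initial vector $v$, where $w$ is transported parallelly. Every future causal direction at $x$ is of the form $\nu+\beta e$. Hence $M_u$ is generic if $G=(G_0,\dots,G_r)$ has no zero on $Z$.

**Lemma 7.1.** *For every $z\in Z$, the derivatives $\dot G_0,\dots,\dot G_r$ with respect to $u$ are linearly independent on $\ker D\Phi_{u_0}$.*

*Proof.* *The leading terms.* In Gaussian coordinates, the evolution equations express $G_j$ through spatial derivatives of $h$ and $k$ at $x$. Give weight one to each derivative and to each factor $k$, and weight two to $\lambda$. The resulting universal expression is homogeneous of weight $j+2$.

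Its linearization therefore contains at most $j+2$ derivatives of $\dot h$ and at most $j+1$ derivatives of $\dot k$. The coefficients of these highest derivatives depend only on $h_0(x)$ and $z$. They are the same as for the linearization at Minkowski space.

Since $n\ge3$, there is a symmetric traceless tensor $a_0$ on $T_x\Sigma$ with $a_0(e,\cdot)=0$ and $a_0(w,w)=1$. In Minkowski space, the plane wave $a_0\exp(i\omega(t+e\cdot y))$ solves the linearized equations. Its data are $(a_0,\tfrac{i\omega}2a_0)\exp(i\omega\,e\cdot y)$. At the origin it gives

$$
\dot G_j=-\tfrac12\big(i\omega(1+\beta)\big)^{j+2}. \tag{5}
$$

*Exact solutions of the linearized constraints.* The highest order part of $D\Phi_{u_0}$ is

$$
(\dot h,\dot k)\mapsto\big(\operatorname{div}\operatorname{div}\dot h-\Delta\operatorname{tr}\dot h,\ \operator{}{\rm div}\,\dot k-\nabla\operatorname{tr}\dot k\big).
$$

The other terms contain at most one derivative of $\dot h$ and none of $\dot k$.

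Put $J=\operatorname{diag}\big(1,(1+\nabla^*\nabla)^{1/2}\big)$ and $L=D\Phi_{u_0}J$. Then $L$ is a pseudodifferential operator of order two with surjective principal symbol. By (V3), $L$ itself is surjective, so $LL^*$ is elliptic and invertible. The operator

$$
\Pi=1-L^*(LL^*)^{-1}L
$$

has order zero and projects onto $\ker L$. Its principal symbol projects onto the kernel of the principal symbol of $L$. At the covector dual to $e$, this kernel contains $(a_0,\tfrac i2a_0)$.

Choose a real function $\psi$ with $\psi(x)=0$ and $\nabla\psi(x)=e$. Extend $a_0$ to a tensor field $a$ supported where $d\psi\ne0$. Then

$$
(\dot h,\dot k)=J\,\Pi\big(\exp(i\omega\psi)\,(a,\tfrac i2a)\big)
$$

belongs to the complexification of $\ker D\Phi_{u_0}$. The asymptotic expansion of a pseudodifferential operator on an oscillating function [26] gives

$$
\dot h=\exp(i\omega\psi)\,a_\omega,\qquad \dot k=\omega\exp(i\omega\psi)\,b_\omega .
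$$

Here $a_\omega$ and $b_\omega$ are bounded in $C^\infty$ as $\omega\to\infty$, with $a_\omega(x)=a_0+O(\omega^{-1})$ and $b_\omega(x)=\tfrac i2a_0+O(\omega^{-1})$.

Consequently, (5) holds for this solution up to an error $O(\omega^{j+1})$. The functionals $\dot G_j$ thus grow with different powers of $\omega$, and they are linearly independent. ∎

*Proof of Theorem 4.2(1).* By Lemma 7.1 and the compactness of $Z$, there is a finite-dimensional subspace of $\ker D\Phi_{u_0}$ which $\dot G(\cdot,z)$ maps onto $\mathbb R^{r+1}$ for every $z$. By (V3), it is tangent to a smooth family $u(s)\in\mathcal C_*$, where $s\in\mathbb R^N$ is small and $u(0)=u_0$.

For small $s$, the map $(s,z)\mapsto G(u(s),z)$ is a submersion already in the variable $s$. Its zero set is therefore a manifold, possibly with boundary, of dimension $N+r-(r+1)=N-1$. The projection of this set to $\mathbb R^N$ has measure zero. Hence $u(s)\in\mathcal G$ for arbitrarily small $s$. ∎

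Bartnik conjectured that a timelike geodesically complete closed universe must be a metric product [27]. We obtain, as a by-product, a generic form of this statement for vacuum solutions.

**Corollary 7.2.** *For every $u$ in the open dense set $\mathcal G\subset\mathcal C_*$, the spacetime $M_u$ is timelike geodesically incomplete.*

*Proof.* Suppose it is complete, and let $\ell$ be large. Choose $T>T_1$ so that all geodesics normal to $\Sigma_0$ stay in $K_T$ for proper time $\ell$ in both directions.

A longest causal curve between $\Sigma_{-T}$ and $\Sigma_T$ is a timelike geodesic. It crosses $\Sigma_0$ at some point. Each half maximizes the distance between that point and the corresponding boundary, so each half has length at least $\ell$. The part of the geodesic in $K_{T_1}$ has length at most $C$.

Use the fields of Lemma 5.2 in $K_{T_1}$, and let them decrease linearly to zero outside. By (1),

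$$
0\le Q(V)\le\frac{2n}{\ell-C}-c_1 .
$$

This is false for large $\ell$. ∎

## 8. Gauge fixing

Fix $u_0\in\mathcal G$ and put $(M_0,g_0)=M_{u_0}$. Let $K$ be a slab whose interior contains $\Sigma$ and $K_{T_2}$.

### 8.1 The local slice

The first step is a local slice of the familiar kind; compare [8].

**Lemma 8.1.** *There are a closed affine subspace $\mathcal S\ni u_0$ of the space of pairs, an open neighbourhood $\mathcal U$ of $g_0$ among the metrics on $K$, and a neighbourhood $\mathcal N$ of the inclusion $\Sigma\to K$ with the following property. For every $g'\in\mathcal U$ there is exactly one $\jmath(g')\in\mathcal N$ such that $\mathsf d(\jmath(g'),g')\in\mathcal S$. It depends smoothly on $g'$.*

*Proof.* Write nearby embeddings as $\iota_Y=\exp^{g_0}Y$, where $Y=N\nu+X$ is a vector field along $\Sigma$ and $X$ is tangent to $\Sigma$. The derivative of $\mathsf d(\iota_Y,g_0)$ at $Y=0$ is

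$$
BY=\big(\mathcal L_Xh_0+2Nk_0,\ \nabla^2N+\text{terms of order}\le1\big).
$$

By (V3), $B$ is injective.

Put $A_0(\dot h,\dot k)=(\operatorname{tr}_{h_0}\dot k,\ \operatorname{div}_{h_0}\dot h)$. The operator $A_0B$ has principal part $(\Delta N,\ \Delta X+\nabla\operatorname{div}X)$. It is elliptic of order two and has index zero.

Choose a complement of its range consisting of smooth sections. Since $B$ is injective, there is a finite rank smoothing operator $A_1$, with values in this complement, such that $A_1B$ maps $\ker A_0B$ isomorphically onto the complement. Then $(A_0+A_1)B$ is injective, hence invertible from $H^s$ to $H^{s-2}$. Put $\mathcal S=u_0+\ker(A_0+A_1)$.

For a fixed large $s$, apply the implicit function theorem to

$$
(A_0+A_1)\big(\mathsf d(\iota_Y,g')-u_0\big)=0 .
$$

It gives a unique small solution $Y\in H^s$ for each $g'$ near $g_0$.

The equation is a quasilinear elliptic system of second order with a smooth right-hand side, so $Y$ is smooth. Its linearization at the solution is elliptic and invertible on $H^s$, hence on every higher Sobolev space. Applying the implicit function theorem in each of them shows that $Y$ depends smoothly on $g'$. ∎

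### 8.2 Counting the Gribov copies

Let $\mathcal W$ be an open neighbourhood of $u_0$ in $\mathcal C$. We take it so small that, for $u'\in\mathcal W$, the metric $g_{u'}$ of (V2) lies in $\mathcal U$ and is $\delta$-close to $g_0$ in the sense of Theorem 5.3. For an *arbitrary* $u\in\mathcal C$, put

$$
E(u)=\{\text{spacelike embeddings }\iota:\Sigma\to M_u\ \text{ with }\ \mathsf d(\iota,g)\in\mathcal S\cap\mathcal W\},\qquad m(u)=|E(u)| .
$$

By (V1) and (V2), each $\iota\in E(u)$ extends to a copy $\phi_\iota:K\to M_u$ with $\phi_\iota^*g=g_{u'}$, where $u'=\mathsf d(\iota,g)$.

**Proposition 8.2.** *If $\mathcal W$ is small enough, then $m$ is bounded on $\mathcal C$.*

*Proof.* Fix $\iota_*\in E(u)$. By Theorem 5.3, for each $\iota\in E(u)$ the transition map $\phi_\iota^{-1}\circ\phi_{\iota_*}$ sends some point $x\in K_{T_1}$ to a point $y\in K_{T_1}$. Its differential $A$ there satisfies $\|A^{\pm1}\|\le C$. Choose one such triple $(x,y,A)$ for each $\iota$. All these triples lie in a fixed compact metric space $\mathcal J$.

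We claim that, for small $\mathcal W$, triples belonging to distinct elements of $E(u)$ are at distance at least some fixed $\rho>0$. The proposition follows, since a $\rho$-separated subset of $\mathcal J$ has bounded size.

Suppose the claim is false. Then there are universes $M_{u_j}$ with embeddings $\iota_{*j}$ and $\iota_j\ne\iota'_j$ whose induced data lie in $\mathcal S$ and tend to $u_0$. Moreover, the triples of $\iota_j$ and $\iota_j'$ converge to a common limit $(x,y,A)$.

The two transition maps are isometries between metrics converging to $g_0$. By (4), they are both defined on a fixed neighbourhood of $x$ for large $j$, and both converge smoothly to $\exp_y\circ A\circ\exp_x^{-1}$. Therefore

$$
\psi_j=\phi_{\iota_j}^{-1}\circ\phi_{\iota_j'}
$$

is defined near $y$ and converges there to the identity.

Formula (4) propagates this conclusion along any finite chain of normal neighbourhoods in the interior of $K$. Hence, for large $j$, $\psi_j$ is defined near all of $\Sigma$ and converges smoothly to the identity there. In particular $\psi_j|_\Sigma\in\mathcal N$.

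In the metric $\phi_{\iota_j}^*g\in\mathcal U$, both $\psi_j|_\Sigma$ and the inclusion induce data in $\mathcal S$. By Lemma 8.1 they are equal. This means $\iota_j=\iota'_j$, a contradiction. ∎

Next we continue the elements of $E(u_1)$ to data $u$ near $u_1$. Apply (V2) on a slab of $M_{u_1}$ containing all the images $\phi_\iota(K)$, and put

$$
\iota(u)=\phi_\iota\circ\jmath\big(\phi_\iota^*g_u\big). \tag{6}
$$

These embeddings depend smoothly on $u$ and reduce to $\iota$ at $u=u_1$. For $u\in\mathcal C$ near $u_1$, they are distinct elements of $E(u)$. Thus $m$ is lower semicontinuous.

Since $m(u_0)\ge1$, we have $m>0$ near $u_0$. Together with Proposition 8.2, this proves Theorem 4.2(2), with $\mathcal S\cap\mathcal W$ as the slice.

### 8.3 Dirac observables

Let $\mathcal R\subset\mathcal C$ be the open set on which $m$ is locally constant. It is gauge invariant by the last remark of Section 3.2. It is also dense. Indeed, on any nonempty open set the bounded integer-valued function $m$ attains its maximum, and by lower semicontinuity it is constant near such a point.

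For a smooth function $f$ on the space of pairs, define

$$
F_f(u)=\sum_{\iota\in E(u)}f\big(\mathsf d(\iota,g)\big). \tag{7}
$$

The sum is finite, and $F_f$ is gauge invariant on all of $\mathcal C$. Near a point of $\mathcal R$, the embeddings (6) exhaust $E(u)$. Hence $F_f$ is smooth on $\mathcal R$.

Let $f$ run through the countable family

$$
f(u')=\chi\big(\|u'-a\|^2_{L^2}/\varrho\big).
$$

Here $a$ belongs to a countable dense set of pairs, $\varrho>0$ is rational, and $\chi\ge0$ is a fixed smooth function which is positive exactly on $(-1,1)$.

Suppose that $m(u)>0$ and that $F_f(u)=F_f(\tilde u)$ for all these $f$. Let $u'$ be the data induced by some element of $E(u)$. Every $L^2$-neighbourhood of $u'$ then contains data induced by an element of $E(\tilde u)$. Since $E(\tilde u)$ is finite, one of its elements induces $u'$ itself. By (V1), $u\sim u'\sim\tilde u$.

*Proof of Theorem 4.2(3).* The space $\mathcal C$ is second countable. We can therefore choose countably many slices, with associated objects $m_i$, $\mathcal R_i$ and $F_{i,f}$, such that the open sets $\{m_i>0\}$ cover $\mathcal G$. Put

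$$
\mathcal O_i=\mathcal C_*\cap\mathcal R_i\cap\{m_i>0\},\qquad
\mathcal O_i'=\mathcal O_i\setminus\overline{\textstyle\bigcup_{j<i}\mathcal O_j},\qquad
\mathcal O=\bigcup_i\mathcal O_i' .
$$

The sets $\mathcal O_i'$ are open, disjoint and gauge invariant.

By Theorem 4.2(1), every nonempty open subset of $\mathcal C_*$ meets some $\mathcal O_i$. For the least such $i$ it meets $\mathcal O_i'$. Thus $\mathcal O$ is dense.

The functions $1_{\mathcal O_i'}F_{i,f}$ are smooth and gauge invariant on $\mathcal O$. Their values determine the piece $\mathcal O'_i$ containing $u$. By the argument preceding this proof, they also determine the gauge orbit of $u$. ∎

## 9. The role of the energy condition

The strong energy condition cannot be replaced by the dominant energy condition. The following example adapts the shift construction of [12].

**Example 9.1.** Let $b\ge0$ be a nonzero smooth function supported in $(0,\frac12)$. For $\omega\in\{0,1\}^{\mathbb Z}$, consider on $\mathbb R\times S^n$ the metric

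$$
g_\omega=-dt^2+a_\omega(t)^2g_{S^n},\qquad a_\omega(t)=1+\epsilon\sum_{j\in\mathbb Z}(1+\omega_j)\,b(t-j).
$$

For small $\epsilon$ these metrics satisfy the dominant energy condition, because the static cylinder satisfies it strictly. They also satisfy the generic condition. Comoving geodesics encounter points where $\ddot a_\omega\ne0$, and all other causal geodesics feel the curvature of the sphere where $a_\omega=1$.

An isometry must preserve the timelike eigendirection of the Einstein tensor, and hence the foliation by spheres and their radii. So $g_\omega$ and $g_{\omega'}$ are isometric exactly when $\omega'$ is a shift of $\omega$.

The Bernoulli shift is ergodic, so every Borel observable is constant for almost all $\omega$. Each isometry class contains only countably many $\omega$. Therefore no countable Borel family is complete. ▲

A positive cosmological constant violates the strong energy condition. It can nevertheless be allowed if the universe expands faster than de Sitter space at one instant.

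**Proposition 9.2.** *Fix $\mu>0$. In Definition 3.1, replace the energy condition by $\mathrm{Ric}(v,v)\ge n\mu^2g(v,v)$ for timelike $v$. Add to the definition of "generic" that some smooth spacelike Cauchy surface has mean curvature $H>n\mu$ everywhere.*

*Then Theorems 4.1 and 5.3 remain true. Theorem 4.2 holds for $\lambda=n\mu^2$, with $\mathcal C_*$ replaced by its open subset of data whose developments contain such a surface.*

*Proof.* The additional property is open, and it is inherited by any universe into which $M_0$ embeds. In the proofs of these theorems, the energy condition entered only through Theorem 5.3(1). It suffices to reprove that statement.

Take the given surface as $\Sigma_0$, and construct $X$ as before. Let $\Sigma'$ be the surface $t=0$ in the overlap of $P_N$. For small $\delta$, its mean curvature is at least $n\mu+\epsilon_1$, where $\epsilon_1>0$ depends only on $M_0$.

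Let $\sigma$ be a longest curve from $S_0$ to $\Sigma'$. It is a geodesic of length $\ell\ge N\varepsilon$ and meets $\Sigma'$ orthogonally. For fields with $V_i(0)=0$ and $V_i(\ell)=E_i$, the second variation formula with one free end [25] gives

$$
Q(V)\ge n\mu+\epsilon_1. \tag{8}
$$

After the first long period, at least $N\varepsilon/2-D$ of the length remains. On this remaining part put $V_i=fE_i$ with $f(\tau)=\exp(\mu(\tau-\ell))$. In the first long period let the fields grow linearly from zero, and before it let them vanish. The contribution of that period tends to zero as $N\to\infty$.

By (1), the remaining part contributes at most

$$
\int2n\mu^2f^2\,d\tau+C\delta\int_{\text{overlaps}}|\dot\sigma|^2f^2\,d\tau ,
$$

and the first integral is at most $n\mu$. To treat the second, fix a large $\gamma_0$ and distinguish two kinds of crossings.

Crossings with $\gamma\le\gamma_0$ contribute at most $C\delta\gamma_0^2/\mu$ in total. The last, partial crossing is of this kind, because it ends orthogonally.

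On a crossing with $\gamma>\gamma_0$, the function $f$ varies by at most a factor two. Multiply $V_1$ there by $1+s\eta\chi$, as in Lemma 5.2. The resulting change of $Q$, together with the error term on this crossing, is at most

$$
\big(C\delta\gamma+C\eta+C\eta^2\gamma-c'\eta\gamma\big)\max f^2 .
$$

This is negative if we choose $\eta$ small, then $\gamma_0$ large, then $\delta$ small.

Altogether, $Q(V)\le n\mu+C\delta\gamma_0^2/\mu+o(1)$. For small $\delta$ and large $N$ this contradicts (8). ∎

## Conclusions

For closed universes, the hypotheses that force a singularity also prevent recurrence, and this makes a complete set of observables possible. The incompleteness theorem of [12] therefore does not extend to this class. For vacuum solutions, the number of Gribov copies in a small slice is uniformly bounded. Summing over these copies produces smooth Dirac observables which separate an open dense set of regular solutions, whether or not the dynamics is integrable.

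Several questions remain open. We have not treated universes that violate the generic condition, nor the case $\Lambda>0$ without a rapidly expanding slice. Smoothness is proved only on an open dense set. Finally, the results are classical, and the observables (7) are not multilocal in the sense of [1]. Quantizing them in the Batalin–Vilkovisky framework would require time-ordered products for a larger class of functionals.
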